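# Classification of the integrable reservoirs of the multispecies harmonic process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casini, Frassek and Giardinà showed that the harmonic process with $M$ species is integrable for one $M$-parameter family of boundary reservoirs. We determine all reservoirs with this property, for every $M\ge1$ and every spin $s>0$. A reservoir may be any Markov generator on the boundary site, with no assumption on the form or the tails of its rates. We prove that the process commutes with Sklyanin's transfer matrix if and only if each reservoir belongs to one of three explicit families, and we construct stochastic K-matrices for all of them. One family exists only for $M=1$ and $s<1/2$, and exchanges particles in pairs. For a class of reservoirs containing the known ones we also find the steady state.

## 1 Introduction and main results

### 1.1 Integrable processes with reservoirs

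Sklyanin's method [Sk] produces integrable open spin chains from solutions of the boundary Yang–Baxter equation. The chain is a Markov process only if its boundary terms have non-negative rates and conserve probability. For exclusion processes this is a finite-dimensional problem. It was solved for two species in [CMRV], and large families for more species were found in [CFRV].

Less is known when a site can hold any number of particles. Integrable reservoirs were found for the harmonic process in [FGK] and for the $q$-Hahn process in [F]. Higher-spin K-matrices were studied in [ML, KM]. Casini, Frassek and Giardinà [CFG] proved integrability of the multispecies harmonic process for reservoirs with one parameter per species. They also pointed out that the classification of stochastic integrable boundaries for non-compact models is open. We solve this problem for the harmonic process with any number of species.

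### 1.2 The integrable reservoirs

There are three families, defined in Section 2.2.

**Conversion reservoirs** inject particles, remove them, and change their species according to an idempotent matrix $P$. A parameter $\kappa>0$ sets the strength of the coupling. The reservoirs of [CFG] are the case $P=0$, $\kappa=2s$. That value of $\kappa$ is not forced by stochasticity. For $P=0$ and non-zero injection, the exact range is $0<\kappa\le 2s$ if $M\ge2$, and $0<\kappa<\infty$ if $M=1$.

**Branching reservoirs** are random time changes of critical or supercritical linear birth-and-death chains.

**The pair reservoir** preserves the parity of the particle number. It exists exactly when $M=1$ and $s<1/2$.

### 1.3 Integrability

**K-matrix.** Theorem 3.1 states that a reservoir comes from a solution of the boundary Yang–Baxter equation if and only if it is on this list. Completeness needs the equation at only one value of the auxiliary spectral parameter, with an arbitrary non-zero auxiliary matrix.

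K-operators given by ratios of Gamma functions, with a free parameter, are known [FGK, T, CFG]. For $M=1$, the Beta integral and the change of variable used in Section 4.1 appear in [ABDK]. What we add is the description of all solutions and the decision of which ones are Markov.

**Transfer matrix.** Theorem 6.1 states that the generator of the open chain commutes with a double-row transfer matrix if and only if both reservoirs are on the list. This extends the integrability result of [CFG, Section 4.2] to the largest possible class.

Throughout, integrability refers to the Lax matrix with fundamental auxiliary space, as in the boundary equations solved in [CFG]. We do not treat the reflection equation with two infinite-dimensional spaces, nor the $q$-deformed process.

### 1.4 Steady state

For one species and $\kappa=2s$, the steady state is a Dirichlet mixture of product measures [CFFGR, GRT]; see [vT] for asymmetric extensions. The multispecies case is deferred to later work in [CFG]. Theorem 7.1 gives it for $P=0$ and all admissible $\kappa$, by the method of [GRT].

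### 1.5 Organization of the paper

Section 2 defines the models. Section 3 states the classification and reduces the boundary equation to an ordinary differential equation. Section 4 constructs the K-matrices, and Section 5 proves that the list is complete. Section 6 treats the open chain and Section 7 its steady state.

## 2 Models

### 2.1 Markov generator

Fix $M\ge1$ and $s>0$, and write $\sigma=2s$. The state of a site is $m\in\Omega=\mathbb N_0^M$. We use multi-index notation, with $|m|=\sum_a m_a$, unit vectors $e_a$, and $\mathbf 1$ for a column of ones. A matrix $\mathcal A$ indexed by $\Omega$ is specified by its *row functions*
$$\phi_m(u)=\sum_{m'}\mathcal A(m,m')\,u^{m'}.$$
We abbreviate "probability generating function" to pgf.

**Definition 2.1.** A *reservoir* is a real matrix $\mathcal B$ indexed by $\Omega$ whose off-diagonal entries are non-negative and whose rows are summable with sum zero.

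The process on $N$ sites has generator
$$\mathcal L=\mathcal B^l_1+\sum_{i=1}^{N-1}h_{i,i+1}+\mathcal B^r_N ,\tag{2.1}$$
where $\mathcal B^l,\mathcal B^r$ are reservoirs. The bond generator $h$ moves a batch $0\ne j\le m$ from either site, with occupation $m$, to the other at rate
$$\binom mj\frac{\Gamma(|j|)\,\Gamma(\sigma+|m|-|j|)}{\Gamma(\sigma+|m|)} .\tag{2.2}$$

### 2.2 Three families of reservoirs

**(A) Conversion reservoirs.** Let $P$ be a substochastic $M\times M$ matrix with $P^2=P$. Let $\beta\ge0$ be a row vector with $|\beta|<1$ and $\beta P=0$, and let $\kappa>0$. Put
$$\varepsilon=\mathbf 1-P\mathbf 1,\qquad \rho=\frac{\beta}{1-|\beta|},\qquad r=\rho\,(\mathbf 1-u),\qquad g_a=\varepsilon_a+\frac{(Pu)_a}{1+r}.$$
The row functions are
$$\phi_m=-u^m\log(1+r)+\int_0^1\frac{\gamma^{\kappa-1}\,d\gamma}{1-\gamma}\Big[\Big(\frac{1+\gamma r}{1+r}\Big)^{2s-\kappa}\prod_a\big(\gamma u_a+(1-\gamma)g_a\big)^{m_a}-u^m\Big].\tag{2.3}$$
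We require
$$\kappa\le 2s,\qquad\text{or}\qquad \varepsilon_a\beta_b=0\ \text{ for all } a\neq b.\tag{2.4}$$

**(B) Branching reservoirs.** Let $c$ be a probability row vector, and let $d\in[0,1]^M$ be a column with $d_ac_b=0$ for $a\ne b$. Put $\ell=1-cd$ and let $\mu>0$. The row functions are
$$\phi_m=\int_0^\infty(1+\ell\tau)^{-\mu/\ell}\Big[\frac{\prod_a\big(u_a+\tau d_a(1-u_a)\big)^{m_a}}{\big(1+\tau(1-cu)\big)^{2s+|m|}}-u^m\Big]\frac{d\tau}{\tau}.\tag{2.5}$$
For $\ell=0$ the first factor is $e^{-\mu\tau}$.

**(C) The pair reservoir.** Let $M=1$ and $s<1/2$. The non-zero rates, for $n\ge0$ and $j\ge1$, are
$$\mathcal B(n,n+2j)=\frac1{2j}\frac{(\lceil n/2\rceil+s)_j}{(\lceil n/2\rceil+\frac12)_j},\qquad \mathcal B(n+2j,n)=\frac1{2j}\frac{(\lfloor n/2\rfloor+1)_j}{(\lfloor n/2\rfloor+s+\frac12)_j}.\tag{2.6}$$

**Remark 2.2.** The first term of (2.3) injects a batch $j$ at rate $\Gamma(|j|)\beta^j/j!$. For $\kappa\le2s$, the integral describes events in which each particle is selected with probability $1-\gamma$. A selected particle of species $a$ is removed with probability $\varepsilon_a$. With probability $P_{ab}$ it becomes a particle of species $b$ and brings in a batch with pgf $1/(1+r)$. A further batch enters at the same moment, and is absent when $\kappa=2s$. The choice $P=1$ gives the closed boundary $\mathcal B=0$.

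In (B), the underlying chain creates species $b$ at rate $c_b(2s+|m|)$ and removes species $a$ at rate $d_am_a$.

## 3 The boundary Yang–Baxter equation

### 3.1 Lax matrix and classification

Capital indices run over $0,\dots,M$. Put $m_0=-\sigma-|m|$ and $e_0=0$, and define
$$(E_{AB}\psi)(m)=m_A\,\psi(m-e_A+e_B).$$
For a complex matrix $X$ of size $M+1$, let $E(X)=\sum X_{AB}E_{AB}$. Then $[E(X),E(Z)]=E([X,Z])$ and $E(1)=-\sigma$. Each row and column of $E(X)$ has finitely many non-zero entries, so its products with arbitrary matrices on $\Omega$ are defined.

Let $\mathbf E$ be the matrix of size $M+1$ with $(B,A)$ entry $E_{AB}$, so that $\operatorname{tr}(X\mathbf E)=E(X)$. The Lax matrix is
$$L=L(y)=w+\mathbf E,\qquad w=y+s+\tfrac12 .\tag{3.1}$$
For a matrix $K(x)$ on $\Omega$ and a complex matrix $k$ of size $M+1$, the boundary Yang–Baxter equation is
$$K(x)\,L(y-x)\,k\,L(y+x)=L(y+x)\,k\,L(y-x)\,K(x).\tag{3.2}$$
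Since $L(y)L(-y)$ is scalar, this is the equation of [CFG, Section 4.1], transposed and with $x$ replaced by $-x$. For $K(x)=1+2x\mathcal B+o(x)$, its first-order term is
$$[\mathcal B,\,LkL]=[k,L].\tag{3.3}$$
This boundary form of Sutherland's equation [Su] was used in [F].

**Theorem 3.1 (Classification).** *For a reservoir $\mathcal B$ the following are equivalent.*

1. *There are $y>0$, $k\ne0$ and matrices $K(x)=1+2x\mathcal B+o(x)$, entrywise as $x\downarrow0$, that satisfy (3.2).*
2. *There are $y>0$ and $k\ne0$ that satisfy (3.3).*
3. *$\mathcal B$ is of type (A), (B) or (C).*

*Every matrix of type (A), (B) or (C) is a reservoir. For each of them, $K(x)$ can be chosen stochastic for small $x>0$, with (3.2) valid for all $y$ and $k=\xi+yV$, where $\xi$ and $V^2$ are scalars.*

We have just seen that 1 implies 2. Section 4 proves the last two assertions, and hence that 3 implies 1. Section 5 proves that 2 implies 3.

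We first rewrite the equations. With $\{\cdot,\cdot\}$ the anticommutator, put
$$S(X,Z)=(y+s)E(\{X,Z\})+\tfrac12\{E(X),E(Z)\},\qquad \widehat X=X+\frac{\operatorname{tr}X}{2y}.$$
Note that $S$ is symmetric and $S(1,Z)=2yE(Z)$.

**Lemma 3.2.** *Let $y>0$. For complex matrices $X,Z$,*
$$\mathbf EZ\mathbf E=E(Z)(\mathbf E+1)-\mathbf EZ,\tag{3.4}$$
$$\operatorname{tr}(XLZL)=w^2\operatorname{tr}(XZ)+S(\widehat X,Z).\tag{3.5}$$
*Equations (3.2) and (3.3) are respectively equivalent to*
$$[K,S(X,k)]=x\{K,E([X,k])\}\quad\text{for all }X,\tag{3.6}$$
$$[\mathcal B,S(X,k)]=E([X,k])\quad\text{for all }X.\tag{3.7}$$

*Proof.* The operator $E_{AB}E_{CD}-\delta_{BC}E_{AD}$ sends $\psi$ to
$$m_A(m_C-\delta_{AC})\,\psi(m-e_A-e_C+e_B+e_D).$$
It is therefore symmetric in $B,D$, which gives (3.4). Pairing (3.4) with $X$ and using $E(Z)E(X)=\frac12\{E(Z),E(X)\}+\frac12E([Z,X])$ gives (3.5).

Equation (3.2) reads $[K,LkL]=x\{K,[k,L]\}$. Pair this equation and (3.3) with $X$. The map $X\mapsto\widehat X$ is bijective and does not change $[X,k]$, so we obtain (3.6) and (3.7). ∎

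### 3.2 Symbols

We use coherent-state (Berezin) symbols, as formal power series. The *symbol* of a matrix with row functions $\phi_m$ is
$$F=(1-tu)^{\sigma}\Phi\in\mathbb C[[t,u]],\qquad \Phi=\sum_m\frac{(\sigma)_{|m|}}{m!}\,t^m\phi_m(u).$$
This is a linear bijection, and the identity matrix has symbol $1$.

Introduce the row $\mathbf p=(1,-t)$ and the column $\mathbf u=(1,u)$. To differentiate in $p_0$ and $u_0$, extend $\Phi$ to be homogeneous of degree $-\sigma$ in each of $\mathbf p$ and $\mathbf u$. Then $F=(\mathbf{pu})^\sigma\Phi$ has degree zero in each. Comparing coefficients shows that right multiplication by $E_{AB}$ acts on $\Phi$ as $u_B\partial_{u_A}$, and left multiplication as $p_A\partial_{p_B}$.

Put
$$\zeta_X=\frac{\mathbf pX\mathbf u}{\mathbf{pu}},\qquad D_X^\pm=(X\mathbf u)\cdot\partial_{\mathbf u}\pm(\mathbf pX)\cdot\partial_{\mathbf p}.$$
If $\mathcal A$ has symbol $F$, we obtain the correspondences
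$$E(X)\leftrightarrow-\sigma\zeta_X,\qquad[\mathcal A,E(X)]\leftrightarrow D^-_XF,\qquad\{\mathcal A,E(X)\}\leftrightarrow(D_X^+-2\sigma\zeta_X)F.\tag{3.8}$$
Moreover $D^-_X\zeta_Z=\zeta_{[Z,X]}$ and $D^+_X\zeta_Z=\zeta_{\{Z,X\}}-2\zeta_X\zeta_Z$.

Suppose $F=f(\zeta_Q)$, where $f$ is a formal power series at $Q_{00}$. Put $r=(Q\mathbf u)_0$ and $\eta_a=(Q\mathbf u)_a-ru_a$. Then $\zeta_Q=r-t\eta/(1-tu)$, and Taylor's formula gives
$$\phi_m=\sum_{j\le m}\binom mj u^{m-j}\eta^jf_{[|j|]}(r),\qquad f_{[n]}=\frac{(-1)^nf^{(n)}}{(\sigma)_n}.\tag{3.9}$$
In particular, the symbol $(1+\tau\zeta_Q)^{-\sigma}$ has row functions
$$G_\tau^m=(1+\tau r)^{-\sigma}\prod_a\Big(\frac{u_a+\tau(Q\mathbf u)_a}{1+\tau r}\Big)^{m_a}.\tag{3.10}$$

### 3.3 Reduction to a differential equation

**Proposition 3.3.**

(a) *Let $\mathcal B\ne0$ be a reservoir satisfying (3.3) with $y>0$ and $k\ne0$. Then the minimal polynomial of $k$ has degree two. Let $Q\in\mathbb Ck+\mathbb C1$ be any non-scalar matrix, with monic minimal polynomial $q$. The symbol of $\mathcal B$ is $f(\zeta_Q)$, where for some $\nu\in\mathbb C$*
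$$qf''+\big((\sigma+1)\zeta+\nu\big)f'=-\sigma.\tag{3.11}$$

(b) *Let $Q$ have minimal polynomial $q=\zeta(\zeta+\lambda)$, and suppose that*
$$\mathcal D_xf_x:=qf_x''+\big((\sigma+1)\zeta+\nu+xq'\big)f_x'+2x\sigma f_x=0.\tag{3.12}$$
*Then the matrix with symbol $f_x(\zeta_Q)$ solves (3.2) for all $y$, with*
$$k=\lambda(s+\tfrac12)-\nu+y(2Q+\lambda).\tag{3.13}$$

Note that $(2Q+\lambda)^2=\lambda^2$. Rescaling $Q$ rescales $\lambda$ and $\nu$ by the same factor.

*Proof.* (a) If $k$ were scalar, (3.7) would make $\mathcal B$ commute with every $E_{aa}$. Then $\mathcal B$ would be diagonal, hence zero. So $k$ is not scalar.

Taking $X=1$ in (3.7) gives $[\mathcal B,E(k)]=0$. With $\zeta=\zeta_k$, equation (3.7) therefore becomes
$$(y+s)D^-_{\{k,X\}}F+\tfrac12(D^+_k-2\sigma\zeta)D^-_XF=\sigma\zeta_{[k,X]}.\tag{3.14}$$
This is linear in $X$. After carrying out the differentiations, we may thus let $X$ have entries in the fraction field $\mathbb K$ of $\mathbb C[[t,u]]$.

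**Step (i): the gradients of $F$ and $\zeta$ are parallel.** Let $X=v\varphi$, with $v$ a column and $\varphi$ a row. Regard the gradient $F_{\mathbf u}$ as a row and $F_{\mathbf p}$ as a column. Then
$$D^-_XF=(\varphi\mathbf u)(F_{\mathbf u}v)-(\mathbf pv)(\varphi F_{\mathbf p}).$$
Insert this in (3.14), differentiate, and then choose $v,\varphi$ over $\mathbb K$ with $\mathbf pv=\varphi\mathbf u=0$. What remains is
$$w\big[(\varphi k\mathbf u)(F_{\mathbf u}v)-(\mathbf pkv)(\varphi F_{\mathbf p})\big]=0,$$
that is, $(\varphi\zeta_{\mathbf p})(F_{\mathbf u}v)=(\varphi F_{\mathbf p})(\zeta_{\mathbf u}v)$. By homogeneity, both sides also vanish for $v=\mathbf u$ and for $\varphi=\mathbf p$. Hence $\zeta_{\mathbf p}F_{\mathbf u}=F_{\mathbf p}\zeta_{\mathbf u}$ as matrices. Both $\zeta_{\mathbf p}$ and $\zeta_{\mathbf u}$ are non-zero, so $dF\wedge d\zeta=0$.

**Step (ii): $F$ is a power series in $\zeta$.** The lowest homogeneous part $\Lambda$ of $\zeta-k_{00}$ is a non-zero linear form, or a non-zero form bilinear in $t$ and $u$. In both cases it has a simple irreducible factor. Let $e$ be its degree.

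Let $F_j$, of degree $j$, be the lowest part of $F-F(0)$. Then $dF_j\wedge d\Lambda=0$. Contraction with the Euler vector field gives $jF_j\,d\Lambda=e\Lambda\,dF_j$, so $F_j^e/\Lambda^j$ is constant. Therefore $e$ divides $j$ and $F_j=C\Lambda^{j/e}$. Subtracting $C(\zeta-k_{00})^{j/e}$ and repeating gives $F=f(\zeta)$.

**Step (iii): the equation for $f$.** The left side of (3.14) is now
$$wf'\,\zeta_{[k^2,X]}+\big[(\zeta_{k^2}-\zeta^2)f''-(\sigma+1)\zeta f'\big]\zeta_{[k,X]}.\tag{3.15}$$
The right side is not identically zero, so $f'\ne0$. For $X=\mathbf u\varphi$ with $\varphi\mathbf u=0$ we have $\zeta_{[Z,X]}=-\varphi Z\mathbf u$. Hence $\mathbf u,k\mathbf u,k^2\mathbf u$ are linearly dependent over $\mathbb K$, and therefore for every complex vector $\mathbf u$. So $k$ has a quadratic minimal polynomial $q=\zeta^2-\alpha\zeta-\alpha'$.

Expression (3.15) now equals
$$-\big[qf''+((\sigma+1)\zeta-w\alpha)f'\big]\zeta_{[k,X]}.\tag{3.16}$$
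This proves (3.11) for $Q=k$, with $\nu=-w\alpha$. An affine change of $\zeta$ preserves the form of (3.11), which gives the general case.

(b) Let $y>0$, take $k$ from (3.13), and regard the symbol as a function $f$ of $\zeta=\zeta_k$. The matrix commutes with $E(k)$, so the left side of (3.6) has symbol (3.16). Since $D^+_{[k,X]}\zeta=-q'\zeta_{[k,X]}$, the right side has symbol $x(q'f'+2\sigma f)\zeta_{[k,X]}$. Substituting $\zeta_k=2y\zeta_Q+w\lambda-\nu$ turns the equality of the two symbols into (3.12). Equation (3.2) is polynomial in $y$, so it holds for all $y$. ∎

## 4 Stochastic K-matrices

For $\mathcal B=0$ take $K(x)=1$ and $k=1$. We exclude this case below.

### 4.1 Conversion and branching reservoirs

We choose the data of Proposition 3.3(b) as follows.

- For (A), define $\Pi$ by $(\Pi\mathbf u)_0=1+r$ and $(\Pi\mathbf u)_a=(1+r)g_a$. The relations $P^2=P$ and $\beta P=0$ give $\Pi^2=\Pi$. Take $Q=\Pi-1$, $\lambda=1$, $\nu=\kappa$.
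- For (B), define $Q$ by $(Q\mathbf u)_0=1-cu$ and $(Q\mathbf u)_a=d_a(1-u_a)$. Take $\lambda=-\ell$, $\nu=\mu-\ell$.

In both cases $Q\mathbf 1=0$ and $Q^2=-\lambda Q$.

Let $I=\{\tau>0:\lambda\tau<1\}$ and $\omega(\tau)=(1-\lambda\tau)^{\nu/\lambda-1}$, with $\omega=e^{-\nu\tau}$ if $\lambda=0$. Put $\omega_x=\tau^{2x-1}(1-\lambda\tau)^{-x}\omega$. Differentiation gives
$$\omega_x\,\mathcal D_x(1+\tau\zeta)^{-\sigma}=\sigma\,\partial_\tau\big[\tau(1-\lambda\tau)\,\omega_x\,(1+\tau\zeta)^{-\sigma-1}\big].\tag{4.1}$$
For small $x>0$, the integral $Z_x=\int_I\omega_x$ is finite and the bracket vanishes at both ends of $I$. Hence
$$f_x=Z_x^{-1}\int_I\omega_x\,(1+\tau\zeta)^{-\sigma}d\tau$$
solves (3.12). The corresponding K-matrix has row functions
$$Z_x^{-1}\int_I\omega_x\,G^m_\tau\,d\tau .\tag{4.2}$$
Since $2xZ_x\to1$, we get $K(x)=1+2x\mathcal B+o(x)$, where $\mathcal B$ has symbol and row functions
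$$f(\zeta)=\int_I\omega\,\big[(1+\tau\zeta)^{-\sigma}-1\big]\frac{d\tau}\tau,\qquad \phi_m=\int_I\omega\,\big[G^m_\tau-u^m\big]\frac{d\tau}{\tau}.\tag{4.3}$$
For (B) this is (2.5).

For (A), substitute $\tau=(1-\gamma)/(1+\gamma r)$, with $u\in[0,1]^M$. Writing $H_\gamma=(1+\gamma r)/(1+r)$, expression (4.2) becomes
$$Z_x^{-1}\int_0^1\gamma^{\kappa-x-1}(1-\gamma)^{2x-1}\,\frac{H_\gamma^{\,\sigma-\kappa}}{(1+r)^x(1+\gamma r)^x}\prod_a\big(\gamma u_a+(1-\gamma)g_a\big)^{m_a}d\gamma .\tag{4.4}$$
Its first-order term in $2x$ is (2.3). So (2.3) and (4.3) agree for every $\kappa>0$, whether or not (2.4) holds.

**Positivity for (A) with $\kappa\le\sigma$.** Each $g_a$ is a pgf, and so are the negative powers of $1+r$ and $1+\gamma r$. Moreover $H_\gamma$ is a positive multiple of $(1-\vartheta\beta u)/(1-\beta u)$ for some $\vartheta\in[0,1]$. Thus
$$\log H_\gamma=\text{const}+\sum_{n\ge1}\frac{1-\vartheta^n}{n}(\beta u)^n,$$
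and non-negative powers of $H_\gamma$ are pgfs. Hence (4.4) is a pgf.

**Positivity in the other cases.** We show that $G^m_\tau$ is itself a pgf. Negative powers of $1+\tau r$ are pgfs. So the $a$-th factor in (3.10) is a pgf if $\varepsilon_a=0$ or $\beta=0$ in (A), and if $d_a=0$ in (B).

Otherwise the hypotheses force $\beta$, respectively $c$, to be supported on $a$. In (A), the relation $\beta P=0$ then gives $\varepsilon_a=1$. The factor equals
$$1-\frac{C_1(1-u_a)}{1+C_2(1-u_a)},$$
with $(C_1,C_2)=(1-\tau,\tau\rho_a)$ in (A) and $(1+\ell\tau,\tau)$ in (B). This is a pgf because $0\le C_1\le1+C_2$.

Thus $K(x)$ is stochastic, and the off-diagonal entries of $\mathcal B$ are non-negative. By (4.3), $\phi_m(z\mathbf 1)\to0$ as $z\uparrow1$. Monotone convergence shows that the rows of $\mathcal B$ sum to zero.

### 4.2 The pair reservoir

Let $M=1$, $s<1/2$, and
$$Q=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad\lambda=-2,\qquad\nu=-(\sigma+1).\tag{4.5}$$
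In the variable $z=1-\zeta$, equation (3.12) reads
$$(z^2-1)f_{zz}+(\sigma+1+2x)zf_z+2x\sigma f=0.$$
For $0<x<\frac12-s$ take the solution
$$f_x=\frac{{}_2F_1(s,x;\frac12;z^2)}{{}_2F_1(s,x;\frac12;1)}=1+2xf+o(x),\qquad f=\sum_{j\ge1}\frac1{2j}\frac{(s)_j}{(\frac12)_j}(z^{2j}-1).\tag{4.6}$$
Let $K=K(x)$ and $\mathcal B$ be the matrices with these symbols.

We have $1-\zeta_Q=(u-t)/(1-tu)$, and (4.6) is even in $z$. Hence $K(n,n')=0$ for odd $n-n'$, and $\frac{(\sigma)_n}{n!}K(n,n')$ is symmetric. The same holds for $\mathcal B$.

By (3.13), $k$ is proportional to $\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Put $J=E_{01}+E_{10}$. Taking $X=1$ and $X=\operatorname{diag}(0,1)$ in (3.6) gives
$$[K,J]=0,\qquad [K,\{E_{11},J\}]=2x\{K,[E_{11},J]\}.$$
Take the entry $(n,n+1+2j)$ of both equations and eliminate $K(n,n+2j)$. For $n,j\ge0$ the result is
$$\begin{aligned}(2j+2x)(\sigma+n)\,K(n+1,n+1+2j)={}&(2j+1)\,n\,K(n-1,n+1+2j)\\&+(1-2x)(n+2+2j)\,K(n,n+2+2j).\end{aligned}\tag{4.7}$$
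Row $0$ is non-negative by (4.6). Induction on the row and symmetry give $K\ge0$.

For $j\ge1$, the entries of $\mathcal B$ satisfy (4.7) with $x=0$. This determines its strict upper triangle from row $0$. The first formula in (2.6) has the same row $0$, and substitution for even and for odd $n$ shows that it satisfies the recursion. Symmetry gives the second formula.

It remains to compute the row sums. If a power series $g(z)$ has absolutely summable coefficients, then $(1-z)^jg^{(j)}(z)\to0$ as $z\uparrow1$ for $j\ge1$, by dominated convergence. Here $\eta=u^2-1$, so only the term $j=0$ of (3.9) survives as $u\uparrow1$. The rows of $K$ therefore sum to one, and those of $\mathcal B$ to zero. ∎

## 5 Completeness of the list

Let $\mathcal B\ne0$ be a reservoir satisfying (3.3). Take $Q,f,\nu$ from Proposition 3.3(a) and put $c_b=-Q_{0b}$. These data may be complex. We are free to rescale $Q$ and to add a scalar to it.

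### 5.1 Reservoirs without injection

Suppose $c=0$, and shift $Q$ so that $Q_{00}=0$. Row $0$ of $Q$ vanishes, so $q=\zeta(\zeta+\lambda)$. At $\zeta=0$, equation (3.11) gives $\nu f'(0)=-\sigma$.

By (3.9), $\phi_0=f(0)$, so $f(0)=0$. Again by (3.9), $\phi_{e_a}=(Q\mathbf u)_a/\nu$. Thus $Q/\nu$ is a non-zero Markov generator on $\{0,\dots,M\}$. Its trace is negative, so $\lambda/\nu>0$. Rescale to get $\lambda=1$ and $\nu=\kappa>0$.

Now $\Pi=1+Q=\lim_{\tau\to\infty}e^{\tau Q}$ is an idempotent stochastic matrix with absorbing state $0$. Its block $P$ on $\{1,\dots,M\}$ is idempotent and substochastic. Since $n+\kappa\ne0$ for $n\ge0$, equation (3.11) has only one formal solution with $f(0)=0$, namely (4.3). So $\mathcal B$ is of type (A) with $\beta=0$.

### 5.2 Normalisation

From now on $c\ne0$. By (3.9),
$$\mathcal B(0,j)=\frac{(-c)^j}{j!}f^{(|j|)}(Q_{00}).$$
Choose $n\ge1$ with $f^{(n)}(Q_{00})\ne0$, and $b$ with $c_b\ne0$. Comparing $j=ne_b$ with $j=(n-1)e_b+e_a$ gives $c_a/c_b\ge0$. We may therefore normalise $Q$ so that $c$ is a probability vector and $Q_{00}=1$.

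Put $z=cu$ and $Y(z)=f_{[1]}(1-z)=\sum_nY_nz^n$. Since $\phi_0=f(1-z)$ is a row of a reservoir,
$$Y_n\ge0,\qquad 0<\int_0^1Y<\infty,\qquad f(1-z)=-\sigma\int_z^1Y.\tag{5.1}$$

Next, $\phi_{e_a}=u_af(1-z)+\eta_aY(z)$. As $u\uparrow\mathbf 1$, both $\phi_{e_a}$ and $f(1-z)$ tend to zero, while $Y$ tends to a limit in $(0,\infty]$. Hence $\eta_a(\mathbf 1)=0$, which means $Q\mathbf 1=0$. The same identity shows that $\eta_a$ has real coefficients. So $Q$ is real, $q=\zeta(\zeta+\lambda)$ with $\lambda$ real, and $\nu$ is real by (3.11).

Write
$$Q=\begin{pmatrix}1&-c\\ d&W-dc\end{pmatrix},\qquad\delta=1+\lambda.$$
The relations $Q\mathbf 1=0$ and $Q^2=-\lambda Q$ say that
$$cd=\delta,\qquad W\mathbf 1=Wd=0,\qquad cW=0,\qquad W^2=-\lambda W.\tag{5.2}$$
In this notation
$$\phi_{e_a}=u_af(1-z)+\eta_aY(z),\qquad \eta_a=(1-z)(d_a-u_a)+(Wu)_a,\tag{5.3}$$
and (3.11) becomes
$$(1-z)(\delta-z)\,Y'=\big((\sigma+1)(1-z)+\nu\big)Y-1.\tag{5.4}$$

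### 5.3 The exceptional case

**Lemma 5.1.** *If some $d_a$ is negative, then $\mathcal B$ is the pair reservoir.*

*Proof.* By (3.9), $\mathcal B(ne_a,0)$ is a positive multiple of $d_a^nY_{n-1}$. So $Y_{n-1}=0$ for odd $n$, and $Y$ is an odd function. The even and odd parts of (5.4) are
$$(z^2+\delta)Y'=-(\sigma+1)zY-1,\qquad -(1+\delta)zY'=(\nu+\sigma+1)Y.$$
The first equation gives $\delta Y_1=-1$ and $Y_3\ne0$. The coefficients of $z$ and $z^3$ in the second then give $\delta=-1$ and $\nu=-(\sigma+1)$. In particular $Y_0=Y_2=0$ and $Y_1=1$.

Now let $a$ be any species. By (5.3), the total rate from $e_a$ to two-particle states is $-(1+d_a)$. Thus $d_a\le-1$ for every $a$. Also $\mathcal B(e_a,e_b)=d_ac_b$ for $b\ne a$. If $M\ge2$, one of these rates is negative. Hence $M=1$, and the data are (4.5).

The first equation now gives $\sigma Y_{2j-1}=(s)_j/(\frac12)_j$, which is of order $j^{s-1/2}$. By (5.1) we must have $s<1/2$, and $f$ is the function in (4.6). ∎

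### 5.4 Determination of the symbol

From now on $d\ge0$, so $\delta\ge0$. For $\lambda\ne0$ write $\kappa=\nu/\lambda$.

**Lemma 5.2.** *We have $\nu>\min(\lambda,0)$, and $f$ is given by (4.3).*

*Proof.* By (5.1), it suffices to prove the inequality and to show that $Y$ equals
$$Y_*(z)=\int_I\omega(\tau)\big(1+\tau(1-z)\big)^{-\sigma-1}d\tau.\tag{5.5}$$
By (4.1) with $x=0$, this solves (5.4) when $\lambda\ge0$ and $\nu>0$, and also when $\lambda<0$ and $\kappa<\sigma+1$. The homogeneous equation has the solution
$$Y_h=(1-z)^{-\kappa}|\delta-z|^{\kappa-\sigma-1}\quad(\lambda\ne0),\qquad Y_h=(1-z)^{-\sigma-1}e^{\nu/(1-z)}\quad(\lambda=0).$$

**Case $\lambda<0$.** Here $\delta\in[0,1)$. At $z=\delta$, equation (5.4) gives $|\lambda|(\sigma+1-\kappa)Y(\delta)=1$, so $\kappa<\sigma+1$. Then $Y_h$ is unbounded as $z\downarrow\delta$, and therefore $Y=Y_*$. Moreover
$$\sigma\int_0^1Y_*=\int_0^\infty\omega\,\big[1-(1+\tau)^{-\sigma}\big]\frac{d\tau}\tau .$$
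This is finite only if $\kappa<1$, that is, $\nu>\lambda$.

**Case $\lambda\ge0$.** The left side of (5.4) is non-negative on $[0,1)$. If $\nu\le0$, it follows that $Y\ge1/((\sigma+1)(1-z))$, contrary to (5.1). So $\nu>0$ and $Y=Y_*+CY_h$, with $Y_*$ bounded. Positivity near $z=1$ gives $C\ge0$. If $\lambda=0$ or $\kappa\ge1$, then $Y_h$ is not integrable, so $C=0$.

It remains to exclude $C>0$ when $\lambda>0$ and $0<\kappa<1$. Here we use rows with many particles. We would have
$$f(\zeta)=\zeta A_1(\zeta)-\zeta^{1-\kappa}A_2(\zeta),$$
with $A_1,A_2$ analytic at $0$ and $A_2(0)>0$. Since $cd=\delta>1$, some $d_a$ exceeds $1$. At $u=z\mathbf 1$ we have $\eta_a=(1-z)(d_a-z)$, so (3.9) gives
$$\begin{aligned}\lim_{z\uparrow1}\frac{\phi_{ne_a}(z\mathbf 1)}{(1-z)^{1-\kappa}}&=-A_2(0)\sum_{j=0}^n\binom nj(d_a-1)^j\frac{(\kappa-1)_j}{(\sigma)_j}\\&\ge A_2(0)\Big(\frac{n(d_a-1)(1-\kappa)}{\sigma}-1\Big).\end{aligned}$$
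This is positive for large $n$. But every reservoir satisfies
$$\phi_m(z\mathbf 1)\le\sum_{|m'|<|m|}\mathcal B(m,m')\big(z^{|m'|}-z^{|m|}\big)=O(1-z).$$
This contradiction shows that $C=0$. ∎

### 5.5 Determination of $Q$

By (5.5), all $Y_n$ are positive. For $a\ne b$ and $n\ge1$, equation (5.3) gives
$$0\le\mathcal B(e_a,ne_b)=c_b^{\,n-1}\big[d_ac_b(Y_n-Y_{n-1})+W_{ab}Y_{n-1}\big].$$
Using only $n=1$ when $c_b=0$, we obtain
$$W_{ab}\ge\Theta\,d_ac_b\quad(a\ne b),\qquad\Theta=\sup_{n\ge1}\Big(1-\frac{Y_n}{Y_{n-1}}\Big).\tag{5.6}$$
By (5.1) the sequence $Y_n$ cannot be non-decreasing, so $\Theta>0$. In particular $W$ is a Markov generator.

**Case $\lambda\le0$.** The relation $W^2=-\lambda W$ gives $\operatorname{tr}W\ge0$, so $W=0$. Then (5.6) gives $d_ac_b=0$ for $a\ne b$. If $d_a>0$, it follows that $c$ is supported on $a$ and $d_a=\delta\le1$. By Lemma 5.2, $\mathcal B$ is of type (B), with $\ell=-\lambda$ and $\mu=\nu-\lambda>0$.

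**Case $\lambda>0$.** The Taylor series of (5.5) has radius of convergence at least $\delta$. Hence $\inf_nY_n/Y_{n-1}\le1/\delta$, and $\Theta\ge\lambda/\delta$. Define
$$P=1+\frac W\lambda-\frac{dc}\delta,\qquad\beta=\frac c\delta,\qquad\varepsilon=\frac d\delta .$$
By (5.2),
$$P^2=P,\qquad \beta P=0,\qquad P\varepsilon=0,\qquad P\mathbf 1=\mathbf 1-\varepsilon.$$
By (5.6), the off-diagonal entries of $P$ are non-negative. So are the diagonal ones, because $P_{aa}=P_{aa}^2+\sum_{b\ne a}P_{ab}P_{ba}$. Thus $P$ is substochastic, and $|\beta|=1/\delta<1$. Substitution shows that $Q=\lambda(\Pi-1)$, with $\Pi$ as in Section 4.1. By Lemma 5.2, $\mathcal B$ has the row functions (2.3), with $\kappa>0$.

Finally we prove (2.4). Suppose $\varepsilon_a\beta_b>0$ for some $a\ne b$. From $\beta P=0$, row $b$ of $P$ vanishes, so $\varepsilon_b=1$. From $P\varepsilon=0$ we then get $P_{ab}=0$. Formula (2.3) gives
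$$\mathcal B(e_a,e_b)=(\sigma-\kappa)\,\frac{\varepsilon_a\rho_b}{(1+|\rho|)^2}\int_0^1\gamma^{\kappa-1}(1-\gamma)\Big(\frac{1+\gamma|\rho|}{1+|\rho|}\Big)^{\sigma-\kappa-1}d\gamma .$$
Therefore $\kappa\le\sigma$, and $\mathcal B$ is of type (A). This completes the proof of Theorem 3.1. ∎

## 6 The open spin chain

A *double-row transfer matrix* is
$$\mathsf T(y)=\operatorname{tr}\big(\tilde k\,L_N\cdots L_1\,k\,L_1\cdots L_N\big),\qquad k=\xi+yV,\qquad\tilde k=\tilde\xi+(2y+M+1)\tilde V.\tag{6.1}$$
Here $\xi,\tilde\xi,V^2,\tilde V^2$ are complex scalars, and neither $k$ nor $\tilde k$ vanishes identically. These are the standard solutions of the reflection equation and its dual for the rational R-matrix of $gl(M+1)$ [A]. By Sklyanin's theorem [Sk, MN], $[\mathsf T(y),\mathsf T(y')]=0$ for all $y,y'$.

**Theorem 6.1.** *For two reservoirs $\mathcal B^l,\mathcal B^r$ the following are equivalent.*

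1. *Each of them is of type (A), (B) or (C).*
2. *There are $k,\tilde k$ as in (6.1) such that $[\mathcal L,\mathsf T(y)]=0$ for all $y$ and all $N\ge1$.*
3. *There are $k,\tilde k$ as in (6.1) such that $[\mathcal L,\mathsf T(y)]=0$ for all $y$ and $N=6$.*

*Proof.* We use the bulk identity
$$[h_{12},L_1L_2]=L_2-L_1.\tag{6.2}$$
It is the transposed derivative, at the permutation point, of the RLL relation in [CFG, Section 3]. Since $h_{12}=h_{21}$, it also holds with the sites exchanged.

Let $y>0$. Define the two boundary defects
$$\Delta=[\mathcal B^l,LkL]-[k,L],\qquad\tilde\Delta(Z)=[\mathcal B^r,\operatorname{tr}(\tilde kLZL)]+\operatorname{tr}(\tilde k[Z,L]).$$
By Lemma 3.2 and the symmetry of $S$, the condition $\tilde\Delta=0$ is equation (3.3) for $\mathcal B^r$ and the matrix $k'=\tilde k+\operatorname{tr}\tilde k/(2y)$.

Write $\mathbb L_i(Z)=L_iZL_i$, $U_0=k$ and $U_i=\mathbb L_i(U_{i-1})$. From (6.2),
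$$[h_{i-1,i},U_i]=[U_{i-1},L_i]-\mathbb L_i\big([U_{i-2},L_{i-1}]\big).$$
The bulk contributions telescope, and we obtain
$$[\mathcal L,\mathsf T(y)]=\operatorname{tr}\big(\tilde k\,\mathbb L_N\cdots\mathbb L_2(\Delta_1)\big)+\tilde\Delta_N(U_{N-1}).\tag{6.3}$$

**From 1 to 2.** Theorem 3.1 provides matrices $\xi_l+yV_l$ and $\xi_r+yV_r$ for the two reservoirs. Take
$$k=\xi_l+yV_l,\qquad\tilde k=2\xi_r-\operatorname{tr}V_r+(2y+M+1)V_r .$$
Then $k'$ is a multiple of $\xi_r+yV_r$, so both defects vanish. The commutator is polynomial in $y$, so it vanishes for all $y$. Clearly 2 implies 3.

**From 3 to 1.** We separate the two ends by an injectivity argument, as for matrix product states. Let $\mathcal S$ be the span of the linear maps $Z\mapsto(LZL)(m,m')$ on matrices of size $M+1$. We claim that products of four elements of $\mathcal S$ span all linear maps.

The symbol of $Z\mapsto LZL$ is a rational function of $\mathbf p,\mathbf u$ with values in $\mathcal S$. Multiply it by $(\mathbf{pu})^2$ and let $\mathbf{pu}\to0$. By (3.4), the result is
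$$Z\mapsto\sigma(\sigma+1)(\mathbf pZ\mathbf u)\,\mathbf{up}.\tag{6.4}$$
So $\mathcal S$ contains $Z\mapsto\operatorname{tr}(RZ)R$ for every traceless $R$ of rank one. Products of two such maps give $Z\mapsto\operatorname{tr}(RZ)R'$ whenever $\operatorname{tr}(RR')\ne0$. By density and linearity, we obtain these maps for all traceless $R,R'$.

For traceless $R\ne0$, equation (3.5) gives
$$\operatorname{tr}(LRL)=(2y+M+1)E(R)\ne0,\qquad \operatorname{tr}(RL^2)=2yE(R)\ne0.$$
One more factor on each side therefore supplies the missing trace directions. This proves the claim.

Take matrix elements of (6.3) at sites $2,\dots,5$. By the claim, we may replace $\mathbb L_5\cdots\mathbb L_2$ by any map $U\mapsto\operatorname{tr}(XU)Z$. This yields, on sites $1$ and $6$,
$$\operatorname{tr}(X\Delta)\otimes\operatorname{tr}(\tilde kLZL)+\operatorname{tr}(XLkL)\otimes\tilde\Delta(Z)=0\quad\text{for all }X,Z.\tag{6.5}$$
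If $\tilde k\ne0$, the claim shows that $\operatorname{tr}(\tilde kLZL)\ne0$ for some $Z$. Hence $\Delta=\chi(y)\,LkL$ for a scalar rational function $\chi$.

If $V$ is scalar, we may assume $k=1$. In all cases $\Delta$ vanishes at $y=0$ and has smaller degree in $y$ than $LkL$. The polynomial $LkL$ has no complex zero, except possibly a simple one at $y=0$. For non-scalar $V$ this follows from (6.4) with $Z=k$. For $k=1$ it follows because the off-diagonal entries of $L^2$ are $2yE_{AB}$.

So $\chi$ has no poles and vanishes at infinity, whence $\chi=0$. Thus $\Delta=0$, and (6.5) gives $\tilde\Delta=0$. Apply Theorem 3.1 to both reservoirs at a value $y>0$ where $k$ and $\tilde k$ are non-zero. ∎

## 7 The steady state

For $\theta\in\mathbb R_+^M$, let $\pi_\theta$ be the negative multinomial law with pgf $(\mathbf p_\theta\mathbf u)^{-\sigma}$, where $\mathbf p_\theta=(1+|\theta|,-\theta)$.

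**Theorem 7.1.** *Let both reservoirs be of type (A) with $P=0$ and parameters $(\rho_l,\kappa_l)$, $(\rho_r,\kappa_r)$. Let $0=X_0<X_1<\dots<X_{N+1}=1$ have increments with law $\mathrm{Dirichlet}(\kappa_l,2s,\dots,2s,\kappa_r)$. The unique stationary distribution of (2.1) is*
$$\mathbb E\Big[\bigotimes_{i=1}^N\pi_{\theta^i}\Big],\qquad\theta^i=\rho_l+X_i(\rho_r-\rho_l).$$

*Proof.* We follow the hidden parameter argument of [GRT]. For $P=0$ we have $\mathbf p_\theta(1+\tau Q)=\mathbf p_{(1-\tau)\theta+\tau\rho}$. So (4.3) gives
$$\pi_\theta\mathcal B=\int_0^1\frac{\alpha^{\kappa-1}}{1-\alpha}\big(\pi_{\alpha\theta+(1-\alpha)\rho}-\pi_\theta\big)\,d\alpha.\tag{7.1}$$

Similarly, $h$ acts on $\pi_{\theta^1}\otimes\pi_{\theta^2}$ by moving each parameter towards the other as in (7.1), with $\sigma$ in place of $\kappa$ [CFG]. To check this, use
$$\int_0^1\frac{\alpha^{\sigma-1}}{1-\alpha}\big[(\alpha A+(1-\alpha)A')^{-\sigma}-A^{-\sigma}\big]d\alpha=-A^{-\sigma}\log\frac{A'}A .$$
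With $A_{ij}=\mathbf p_{\theta^i}\mathbf u^j$, both descriptions then give the generating function
$$-(A_{11}A_{22})^{-\sigma}\log\frac{A_{12}A_{21}}{A_{11}A_{22}} .$$
Sums and integrals may be exchanged here, since by (2.2) and (2.3) the total jump rates grow at most linearly in the particle number.

On product measures, $\mathcal L$ thus acts as a sum of generators, each of which moves one $X_i$ between its neighbours. Given the other points, the relative position $v\in(0,1)$ of $X_i$ has law $\mathrm{Beta}(a,a')$, where $a,a'$ are the exponents of the two adjacent edges. It jumps to $v'$ at rate
$$\frac{(v'/v)^{a-1}}{v-v'}\quad(v'<v),\qquad\frac{\big((1-v')/(1-v)\big)^{a'-1}}{v'-v}\quad(v'>v).$$
The Beta density times this rate is proportional to
$$\frac{\min(v,v')^{a-1}\,(1-\max(v,v'))^{a'-1}}{|v-v'|},$$
which is symmetric in $v,v'$. So each of these generators has mean zero on smooth functions, and the mixture is annihilated by $\mathcal L$.

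By (4.3), a reservoir changes the particle number with drift $(\sigma|\rho|-|m|)/\kappa$, which is bounded above. The process is therefore non-explosive, and the mixture is stationary. It is the only stationary distribution, because the empty configuration can be reached from every state. ∎
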